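# The hotspot, the halo and the field of view – a sharp limit to superoscillatory resolution

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Light can be focused to an arbitrarily small hotspot, provided most of it is sent into a surrounding halo. To image a sample, that halo must be kept outside a field of view. This paper determines the cost of doing so by answering four questions: (1) How bright can a superoscillatory hotspot be? (2) Can the bound be reached? (3) What are the resulting limits on spot size and field of view? (4) Are grey-scale masks needed, and how accurate must a mask be? Suppose the pupil has bandwidth $k$, and the desired spot would conventionally require bandwidth $Q>k$. We prove that the best Strehl ratio for a field of view of radius $L$ has exact order $L^{-2}e^{-2\gamma L}$. Here $\gamma=Q(K-E)$, and $K$ and $E$ are the complete elliptic integrals with parameter $1-k^2/Q^2$. The upper bound is explicit and holds for any polarization, coherence or symmetry. It also covers confocal and photon-correlation point spread functions. A binary phase plate with $O(L)$ rings attains the exponent.

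## 1. Introduction

In 1952 Toraldo di Francia showed that a pupil divided into rings can narrow a focus without limit (*1*). Berry and Popescu later treated such fields as superoscillations (*2*), and superoscillatory lenses are now used in microscopes (*3*).

The fifth of the twelve questions collected by Agarwal et al. (*4*) asks for the ultimate limit to optical resolution. In Section 6.2 of that article, Zheludev argues that wave optics sets no such limit. He names two practical obstacles: the halo restricts the size of the sample, and the necessary grey-scale masks are hard to make. Neither obstacle is quantified there.

The strongest general bound known to us is that of Shim, Chung and Miller (*5*), which extends earlier scalar results (*6*), (*7*) and is reviewed in a 2026 tutorial (*8*). A dark ring of small radius $w$ limits the Strehl ratio to about $(kw)^4/192$. This is tight when a dark ring is the only requirement, but it allows the halo to begin immediately outside the ring.

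Ferreira and Kempf showed that prescribing many fast oscillations has an exponential energy cost (*9*). A focus need not follow any prescribed oscillation, however. Spots with a dark surround have been designed from Chebyshev polynomials (*10*) and optimized numerically with prolate functions (*11*). Hou et al. attribute very low efficiencies to modelling constraints, and argue that they are not fundamental (*12*). The optimal efficiency as a function of the field of view appears to have remained unknown.

We obtain it in four steps.

**(1) How bright can a superoscillatory hotspot be?** Theorem 1 gives an explicit upper bound whose only hypothesis is a ceiling on the sidelobes.

**(2) Can the bound be reached?** Theorem 2 constructs fields that match it to within a factor independent of the field of view.

**(3) What are the resulting limits on spot size and field of view?** At fixed field of view, the quartic penalty becomes a penalty faster than exponential in $1/w$. At fixed spot size, the field of view grows logarithmically with photon number, with an exact coefficient.

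**(4) Are grey-scale masks needed, and how accurate must a mask be?** By Theorem 3, binary masks achieve the optimal exponent, but every mask needs exponentially high accuracy.

Several classical ideas enter the proofs. The pattern $\cos(Q\sqrt{r^2-w^2})$ is due to van der Maas (*13*). Conformal maps for extremal entire functions go back to Akhiezer and Levin; see (*14*). Composing with the Green function of an interval, and averaging against harmonic measure, are familiar from extremal polynomials (*15*), (*16*). Replacing a continuous charge by zeros (*17*) and using sinc envelopes (*18*) are also standard. Elliptic exponents of a similar kind occur in Slepian's asymptotics for prolate eigenvalues (*19*).

## 2. (1.) How bright can a superoscillatory hotspot be?

### *2.1. What is being optimized?*

A focal field is a function $\psi\in L^2(\mathbb R^2)$ whose Fourier transform is supported in $|\mathbf q|\le k$, where $k=2\pi\,\mathrm{NA}/\lambda$. Its Strehl ratio at fixed power is

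$$S[\psi]=\frac{4\pi|\psi(0)|^2}{k^2\int|\psi|^2\,d^2r}\le1,\tag{1}$$

with equality for the Airy pattern.

We allow point spread functions $|\Psi|^2$, where $\Psi=\psi_1\cdots\psi_n$ is a product of focal fields. A single focus has $n=1$, and a confocal microscope has $n=2$. An $m$th-order intensity correlation with structured illumination, as in Section 9.1 of (*4*), has $n=2m$.

Fix $0<s<1$ and $0<w<L$. Call $\Psi$ *admissible* if $\Psi(0)\ne0$ and

$$|\Psi(\mathbf r)|\le s\,|\Psi(0)|\qquad\text{for } w\le|\mathbf r|\le L .\tag{2}$$

Thus $w$ is the hotspot radius, $s^2$ is the relative sidelobe intensity, and $L$ is the radius of the field of view. Let $S_*$ be the supremum of $\big(\prod_jS[\psi_j]\big)^{1/n}$ over admissible products. Put

$$\tau=\frac1n\operatorname{arccosh}\frac1s,\qquad Q=\frac\tau w,\qquad \ell=\sqrt{L^2-w^2}.$$

The superoscillatory regime is $Q>k$.

For $A>k\ell$, define

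$$\Theta(k,A)=\int_0^w\sqrt{\frac{A^2+k^2y^2}{\ell^2+y^2}}\,dy,\qquad H(k,A)=\int_\ell^{A/k}\sqrt{\frac{A^2-k^2x^2}{x^2-\ell^2}}\,dx .\tag{3}$$

Let $\chi=1-k^2\ell^2/A^2$. The substitution $x=(A/k)\sqrt{1-\chi\sin^2\theta}$ gives $H=A[K(\chi)-E(\chi)]$, where $\chi$ is the squared elliptic modulus. The standard derivative formulas and inequalities for $K$ and $E$ (*20*) then give

$$0<\frac{\partial H}{\partial A}=K(\chi)\le\frac\pi2+\ln\frac{A}{k\ell},\qquad 0<-\frac{\partial H}{\partial k}=\frac AkE(\chi)\le\frac{\pi A}{2k}.\tag{4}$$

As $A$ increases from $k\ell$, the function $\Theta$ increases from $kw$ to infinity. So when $Q>k$, the equation $\Theta(k,A)=\tau$ has a unique solution $A$. For this solution write

$$a=A/k,\qquad b=\sqrt{a^2+w^2},\qquad H=H(k,A).$$

Note that $a>\ell$ and $b>L$.

**Theorem 1.** *If $Q>k$, then*

$$S_*\le\frac{18\,(2/s)^{2/n}}{(kb)^2\,(e^{H/2}-1)^4}.\tag{5}$$

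*Moreover, on every line through the focus, each admissible $\Psi$ satisfies*

$$\sup_{|\mathbf r|\ge b}|\Psi(\mathbf r)|\ge s\cosh(nH)\,|\Psi(0)|.\tag{6}$$

The next three subsections contain the proof.

### *2.2. Which potential controls the field?*

In the upper half-plane define

$$\Phi(z)=k\int_0^z\sqrt{\frac{a^2-\zeta^2}{\ell^2-\zeta^2}}\,d\zeta,\qquad U=\operatorname{Im}\Phi,\tag{7}$$

with the root positive on the imaginary axis. On the real axis, $\Phi'$ is positive on $(0,\ell)$, positive imaginary on $(\ell,a)$, and positive on $(a,\infty)$. At infinity, $\Phi'=k+O(z^{-2})$.

Extend $U$ by $U(\bar z)=U(z)$. It is continuous and even, and has these properties:

- $U=0$ on $[-\ell,\ell]$, and $U=H$ for real $|x|\ge a$.
- $U$ is harmonic elsewhere, because its normal derivative vanishes on the gaps $\ell<|x|<a$.
- $U(z)-k|\operatorname{Im}z|$ is bounded, and $U(iw)=\Theta(k,A)$.

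Now put $V(z)=U(\sqrt{z^2-w^2})$. This function is harmonic outside the real set

$$\mathcal B=\{w\le|x|\le L\}\cup\{|x|\ge b\}.$$

It equals $0$ on the inner part of $\mathcal B$ and $H$ on the outer part. Also $V(0)=\tau$, and $V(z)-k|\operatorname{Im}z|$ is bounded.

### *2.3. Why must there be a halo?*

Normalize so that $\psi_j(0)=1$ for every $j$. For a unit vector $\mathbf e$, let

$$F(z)=\frac{\Psi(z\mathbf e)+\overline{\Psi(\bar z\mathbf e)}}{2s}.$$

Band limitation makes $F$ entire, with $|F(z)|\le \mathrm{const}\cdot e^{nk|\operatorname{Im}z|}$. On the real axis $F$ is real and $|F|\le|\Psi|/s$. At the origin $F(0)=1/s$.

Set

$$v=\ln\big|F+\sqrt{F^2-1}\big|,$$

choosing the root that makes $v\ge0$. This is the Green function of the complement of $[-1,1]$ composed with $F$, so it is continuous and subharmonic. It vanishes on the inner part of $\mathcal B$ by Eq. (2). It also satisfies $v\le\ln(1+2|F|)$ and $v(0)=n\tau$.

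Hence $v-nV$ is subharmonic off $\mathcal B$ and bounded above. It vanishes at $0$ and on the inner part of $\mathcal B$. Let $\omega$ be harmonic measure in $\mathbb C\setminus\mathcal B$ seen from $0$. The point at infinity has zero harmonic measure, so the maximum principle gives

$$0\le\int_{|x|\ge b}(v-nH)\,d\omega .$$

If $\hat\omega$ denotes the restriction of $\omega$ to $|x|\ge b$, normalized to unit mass, then

$$nH\le\int v\,d\hat\omega .\tag{8}$$

On the real axis $v=\operatorname{arccosh}\max(1,|F|)$, so Eq. (6) follows.

### *2.4. How much power does the halo take?*

We first bound $\hat\omega$. The map $\sigma=z^{-2}$ sends $0$ to infinity. It therefore carries $\omega$ to the equilibrium measure of $[0,e_1]\cup[e_2,e_3]$, where

$$e_1=b^{-2},\qquad e_2=L^{-2},\qquad e_3=w^{-2}.$$

That measure has density (*15*)

$$\frac{|\sigma-\sigma_0|}{\pi\sqrt{|\sigma(\sigma-e_1)(\sigma-e_2)(\sigma-e_3)|}}\qquad\text{for some }\sigma_0\in(e_1,e_2).$$

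Write $|x|=b/\cos\vartheta$ with $0\le\vartheta<\pi/2$, so that $\sigma=e_1\cos^2\vartheta$. Under $\hat\omega$, the density of $\vartheta$ is proportional to

$$\frac{1-\sigma/\sigma_0}{\sqrt{(1-\sigma/e_2)(1-\sigma/e_3)}}.$$

This expression lies between $1-\sigma/e_1=\sin^2\vartheta$ and $1$. The normalized density is therefore at most $4/\pi$.

Averaging $\hat\omega$ over the direction $\mathbf e$ gives a probability measure $\nu$ on $|\mathbf r|\ge b$. With polar angle $\theta$, the area element is $b^2\sin\vartheta\cos^{-3}\vartheta\,d\vartheta\,d\theta$. So the area density of $\nu$ is at most

$$\rho=\frac{2\cos^3\vartheta}{\pi^2b^2\sin\vartheta},\qquad\text{and}\qquad\Big(\int\rho^{4/3}d^2r\Big)^3=\frac{432}{\pi^5b^2}.$$

Hölder's inequality and Eq. (1) now give

$$\Big(\int|\psi_j|^{1/2}d\nu\Big)^4\le\frac{432}{\pi^5b^2}\int|\psi_j|^2d^2r=\frac{1728}{\pi^4(kb)^2S[\psi_j]}.\tag{9}$$

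Averaging Eq. (8) over directions gives $nH\le\int\ln(1+2|\Psi|/s)\,d\nu$. Apply Jensen's inequality, then $(1+X)^{1/(2n)}\le1+X^{1/(2n)}$, and then Hölder's inequality:

$$e^{H/2}\le\int\Big(1+\frac{2|\Psi|}{s}\Big)^{1/(2n)}d\nu\le1+\Big(\frac2s\Big)^{1/(2n)}\prod_{j=1}^n\Big(\int|\psi_j|^{1/2}d\nu\Big)^{1/n}.$$

Inserting Eq. (9) and using $1728/\pi^4<18$ proves Eq. (5). ∎

### *2.5. Can polarization or partial coherence help?*

They cannot beat Eq. (5). For vector, partially coherent or polychromatic light, the mean intensity is $\|\psi(\mathbf r)\|^2$, where the band-limited function $\psi$ takes values in a Hilbert space. Take $k$ to be the largest transverse wavenumber present, and use this norm in Eqs. (1) and (2).

Project each factor onto the direction of its value at the origin. This preserves the intensity at the focus and cannot increase it anywhere else. The resulting scalar fields are admissible and have Strehl ratios at least as large, so Theorem 1 applies.

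## 3. (2.) Can the bound be reached?

In this section $c$ and $C$ denote positive absolute constants.

**Theorem 2.** *Suppose that $Q>k$, $L\ge\sqrt2\,w$, $A\ge8$ and $H\ge\max(1,\tau)$. Then*

$$S_*\ge c\,\Big(\frac\ell a\Big)^4\,\frac{(2/s)^{2/n}}{(kb)^2}\,e^{-2H}.\tag{10}$$

*This is achieved by real, radially symmetric fields that decrease monotonically on $0\le r\le w$.*

### *3.1. Where should the zeros go?*

Section 2 suggests using $\cos\Phi$. That function has branch cuts along $|x|\ge a$, so we replace the cuts by zeros. In the following lemma $A>k\ell$ is arbitrary, and $a$, $H$, $\Phi$ and $U$ are defined from it as above.

**Lemma.** *Suppose that $A\ge1$, $H\ge1$ and $\Phi(\ell)\in\pi\mathbb Z$. Then there is a real, even, entire function $g$ with $g(0)=1$ such that:*

*(a) $|g|\le1$ on $[-\ell,\ell]$;*

*(b) for $y\ge0$, $g(iy)$ is increasing and at least $\cosh U(iy)$;*

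*(c) $|g(x)|\le Ce^H(1+|x|/a)^{3/2}$ for real $x$;*

*(d) $|g(z)|(1+|z|)^{-2}e^{-k|\operatorname{Im}z|}$ is bounded on $\mathbb C$.*

*Proof.* **Construction.** Since $\Phi(\ell)\in\pi\mathbb Z$, the function $\cos\Phi$ is real on $(-a,a)$. By reflection it is even and analytic in the plane cut along $|x|\ge a$. On the upper edge of the right-hand cut,

$$\Phi(x)=\Phi(\ell)+\pi u(x)+iH,\qquad \pi u(x)=k\int_a^x\sqrt{\frac{t^2-a^2}{t^2-\ell^2}}\,dt .$$

The integrand increases to $1$. So the inverse function $t(u)$ is increasing and concave, with $t(0)=a$ and $t(u)/u\to\pi/k$. The integrand is also at least $\sqrt{(t-a)/x}$, which gives

$$\pi u(x)\ge\tfrac23k\,(x-a)^{3/2}x^{-1/2}.\tag{11}$$

Since $ka\ge1$, this implies $t(1)\le7a$.

On the same edge,

$$\pm\cos\Phi=\cosh H\cos\pi u-i\sinh H\sin\pi u=|\cos\Phi|\,e^{-i\pi\mu(u)},$$

where $\mu(0)=0$ and

$$d\mu=\frac{\tanh H\;du}{\cos^2\pi u+\tanh^2H\,\sin^2\pi u}.$$

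Each cell $[j,j+1]$ has $\mu$-mass $1$ and barycentre $j+\frac12$. The density of $\mu$ is at most $\coth H$. Define

$$\mathcal E_J[h]=\sum_{j=0}^{J-1}h(j)-\int_0^Jh\,d\mu,$$

$$R(z)=\exp\lim_{J\to\infty}\mathcal E_J\Big[\ln\Big(1-\frac{z^2}{t(u)^2}\Big)\Big],\qquad g=R\cos\Phi .$$

The sum and the integral converge separately, since $t(u)\ge a+\pi u/k$. The sum contributes the entire product $\prod_j(1-z^2/t(j)^2)$.

The integral contributes a factor that is continuous up to each edge of the cuts, because $d\mu/dt$ is bounded. On the upper right edge its phase is $+\pi\mu(u(x))$, which cancels the phase of $\cos\Phi$. Thus $g$ has real, continuous boundary values on the cuts, and it is entire by reflection.

**Parts (a) and (b).** For increasing $h$ we have $\mathcal E_J[h]\le0$. For decreasing $h$, telescoping gives

$$0\le\mathcal E_J[h]\le h(0)-h(J).\tag{12}$$

Hence $0<R\le1$ on $(-a,a)$. This proves (a), and also (c) for $|x|\le a$.

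Likewise $1\le R(iy)\le1+y^2/a^2$. For $u\ge j$, the ratio $(1+y^2/t(j)^2)/(1+y^2/t(u)^2)$ is nondecreasing in $y$, so $R(iy)$ is too. Since $\cos\Phi(iy)=\cosh U(iy)$, part (b) follows.

**Part (c).** Let $x>a$ and $u_0=u(x)$. By continuity we may assume that $u_0$ is not an integer. Take $J>u_0+1$, and write

$$\ln\Big|1-\frac{x^2}{t^2}\Big|=\ln|u-u_0|+\ln\Big[\frac{t-x}{u-u_0}\Big(1+\frac xt\Big)\Big]-\ln t,\qquad t=t(u).$$

We bound $\mathcal E_J$ on each of the three terms.

The first term, $h=\ln|u-u_0|$, is concave on every cell not containing $u_0$. Its $\mu$-integral over such a cell is therefore at least $\frac12[h(j)+h(j+1)]$. On the remaining cell both endpoint values are negative, and the integral is at least $-2\coth H$. Summing over cells,

$$\mathcal E_J[h]\le\tfrac12\ln\frac{u_0}{J-u_0}+2\coth H .$$

The second term is decreasing, because $t$ is concave and increasing. Its limit at infinity is $\ln(\pi/k)$. By Eq. (12) it contributes at most

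$$\ln\Big[\frac{k(x-a)}{\pi u_0}\Big(1+\frac xa\Big)\Big].$$

For the third term, $G=\ln t$ is concave and increasing. Jensen's inequality gives $\mathcal E_J[-G]\le\sum_{j<J}[G(j+\frac12)-G(j)]$. For $j\ge1$, each summand is at most $\frac12[G(j+\frac12)-G(j-\frac12)]$. Hence

$$\mathcal E_J[-G]\le\tfrac12\ln\frac{t(1)}a+\tfrac12\ln\frac{t(J)}a .$$

Add the three bounds, let $J\to\infty$, and use Eq. (11):

$$|R(x)|\le\sqrt7\,e^{2\coth H}\Big(1+\frac xa\Big)\frac{k(x-a)}{\sqrt{\pi u_0\,ka}}\le C\Big(1+\frac xa\Big)\sqrt{\frac xa}.$$

Since $|\cos\Phi|\le\cosh H$ on the real axis, this proves (c).

**Part (d).** The function $g$ has exponential type, for three reasons. First, $|\cos\Phi|\le e^U$. Second, the zeros $t(j)$ grow linearly. Third, the real part of the $\mu$-integral is bounded in modulus by a constant times $\int_0^\infty\big|\ln|1-z^2/t^2|\big|\,dt=O(|z|)$.

Bound (d) holds on the real axis by (c), and on the imaginary axis by the estimate for $R(iy)$. The Phragmén–Lindelöf principle extends it to each quadrant. ∎

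### *3.2. How are the fields assembled?*

*Proof of Theorem 2.* Return to the value of $A$ with $\Theta(k,A)=\tau$. The hypotheses give $w\le\ell<a$.

**Adjusting the parameters.** We reserve some bandwidth for an envelope by setting $k'=k-4/a$, so that $k'\ge k/2$. Let $A'$ be the least number $A'\ge A+4w/a$ for which

$$\int_0^\ell\sqrt{\frac{A'^2-k'^2x^2}{\ell^2-x^2}}\,dx\in\pi\mathbb Z .$$

The derivative of this integral with respect to $A'$ is at least $\pi/2$. Therefore $A'\le A+4w/a+2$, and $a\le A'/k'\le4a$.

We have $A'^2-A^2\ge8kw\ge(k^2-k'^2)w^2$, so $\Theta(k',A')\ge\tau$. Put $H'=H(k',A')$. Integrating Eq. (4) along the segment from $(k,A)$ to $(k',A')$ gives

$$0\le H'-H\le\Big(2+\frac{4w}a\Big)\Big(\frac\pi2+\ln\frac{4a}\ell\Big)+8\pi\le2\ln\frac a\ell+C.\tag{13}$$

The last step uses $(w/a)\ln(a/\ell)\le1/e$.

**The fields.** Let $g$ be the function supplied by the Lemma for $(k',A')$. With $\alpha_j=(2j-1)\pi/(2n)$, define

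$$\psi_j(\mathbf r)=\big[g(x)-\cos\alpha_j\big]\Big[\frac{\sin(x/a)}{x/a}\Big]^4,\qquad x=\sqrt{r^2-w^2}.\tag{14}$$

The right side is even and entire in $x$. By (d) it is $O(e^{k|\operatorname{Im}x|})$. For complex $\mathbf r$ we have $|\operatorname{Im}x|\le|\operatorname{Im}\mathbf r|+w$. For real $r\ge w$, part (c) gives

$$|\psi_j|\le Ce^{H'}(1+x/a)^{-5/2}.\tag{15}$$

By the Paley–Wiener theorem, each $\psi_j$ is a focal field of bandwidth $k$.

**Admissibility.** With $T_n$ the Chebyshev polynomial,

$$\Psi=2^{1-n}\,T_n(g(x))\Big[\frac{\sin(x/a)}{x/a}\Big]^{4n}.$$

For $w\le r\le L$, part (a) gives $|\Psi|\le2^{1-n}$. At the focus $x=iw$, and part (b) gives

$$\Psi(0)\ge2^{1-n}T_n(\cosh\tau)=2^{1-n}/s.$$

So Eq. (2) holds.

**Power.** By (b), each $\psi_j$ is positive and decreasing on $[0,w]$, and

$$\psi_j(0)\ge d_j:=\cosh\tau-\cos\alpha_j.$$

Since $r\,dr=x\,dx$, Eq. (15) gives

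$$\int|\psi_j|^2d^2r\le\pi w^2\psi_j(0)^2+Ca^2e^{2H'}.\tag{16}$$

Because $w\le a$ and $d_j\le2e^{\tau}\le2e^{H'}$, it follows that $S[\psi_j]\ge c\,d_j^2(ka)^{-2}e^{-2H'}$. Finally, $\prod_jd_j=2^{1-n}/s$. Taking the geometric mean and using Eq. (13) and $a\le b$ proves Eq. (10). ∎

## 4. (3.) What are the resulting limits on spot size and field of view?

### *4.1. What is the exact exponent?*

The integrand defining $\Theta$ is decreasing and has mean $Q$. Comparing this mean with the two endpoint values gives

$$Q\ell\le A\le kb\le QL .$$

Define

$$\gamma=Q\Big[K\Big(1-\frac{k^2}{Q^2}\Big)-E\Big(1-\frac{k^2}{Q^2}\Big)\Big].\tag{17}$$

Then $H\ge H(k,Q\ell)=\gamma\ell$. Theorem 1 therefore yields a bound with no implicit parameter:

$$S_*\le\frac{18\,(2/s)^{2/n}}{(Q\ell)^2\,(e^{\gamma\ell/2}-1)^4}.\tag{18}$$

For $L\ge\sqrt2\,w$, Eq. (4) and $Q(L-\ell)\le\tau w/L$ give

$$|H-\gamma L|\le\frac{\tau w}L\Big(2+\ln\frac Qk\Big),\qquad\frac a\ell\le\sqrt2\,\frac Qk .\tag{19}$$

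Under the hypotheses of Theorem 2, the upper and lower bounds thus differ by at most an absolute constant times $(Q/k)^4$.

**Corollary.** *Fix $n$, $k$ and $s$.*

*(i) If $w$ is fixed with $Q>k$, then $S_*L^2e^{2\gamma L}$ stays between two positive constants as $L\to\infty$.*

*(ii) If $L$ is fixed and $w\to0$, then*

$$\ln S_*=-\frac{2\tau L}{w}\,\ln\frac{4\tau}{e\,kw}+O\Big(\ln\frac1{kw}\Big).$$

*(iii) If $w$ is fixed with $Q<k$, then $S_*$ is bounded below by a positive constant independent of $L$.*

*Proof.* In (i) and (ii), the hypotheses of Theorem 2 eventually hold. Combine Theorems 1 and 2 with Eq. (19). For (ii), also use the expansion

$$K-E=\ln(4Q/k)-1+O\big((k/Q)^2\ln(Q/k)\big).$$

For (iii), use Eq. (14) with $g(x)=\cos Qx$ and $a=4/(k-Q)$. These fields are admissible for every $L$. ∎

The spot radius $w=\operatorname{arccosh}(1/s)/(nk)$ is therefore a sharp threshold. For correlation microscopy it corresponds to a resolution gain of $n=2m$. The gain $m+\sqrt m$ quoted in (*4*) was raised to $2m$, using deconvolution, by Classen, von Zanthier and Agarwal (*21*). The Corollary gives the cost of going beyond $2m$ by shaping the fields.

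### *4.2. How large a sample can a given number of photons serve?*

Take $n=1$, fix $k,w,s$ with $Q>k$, and consider hotspots that are brightest at their centre. By Eq. (1), the fraction of the power inside $r\le w$ is at most $(kw)^2S/4$.

The field in Eq. (14) is at least $1$ throughout the hotspot. By Eqs. (15) and (19), its fraction is at least a constant times $L^{-2}e^{-2\gamma L}$.

So, with $N$ photons in the focal plane, the largest field of view that leaves one photon on average in the hotspot is

$$L_{\max}=\frac{\ln N-2\ln\ln N}{2\gamma}+O(1).\tag{20}$$

As an example, take $\mathrm{NA}=1$, sidelobes of 1% in intensity ($s=0.1$), and $Q=2k$. Then $w\approx0.24\lambda$. The tabulated values $K(3/4)=2.1565$ and $E(3/4)=1.2111$ give $2\gamma\approx23.8/\lambda$. Each extra wavelength of field radius costs about ten orders of magnitude.

For a spot with a dark ring at this radius, the bound of (*5*) is about $0.03$. If the sidelobes must also stay below 1% out to $L=2\lambda$, Eq. (18) gives less than $10^{-19}$.

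## 5. (4.) Are grey-scale masks needed, and how accurate must a mask be?

A uniformly illuminated pupil with a passive mask $|M|\le1$ produces the field

$$\psi_M(\mathbf r)=\frac1{\pi k^2}\int_{|\mathbf q|\le k}M(\mathbf q)\,e^{i\mathbf q\cdot\mathbf r}\,d^2q .$$

The open pupil gives $\psi(0)=1$. Parseval's theorem gives $|\psi_M(0)|^2\le S[\psi_M]$. Say that $M$ *tolerates* an error $\varepsilon$ if $\psi_{M+\delta M}$ is admissible whenever $\sup|\delta M|\le\varepsilon$.

**Theorem 3.** *Let $n=1$, and fix $k,w,s$ with $Q>k$. The following hold for all large $L$, with positive constants depending only on $k,w,s$.*

*(i) Every admissible passive mask has $|\psi_M(0)|^2\le CL^{-2}e^{-2\gamma L}$. It tolerates no error larger than $CL^{-1}e^{-\gamma L}$.*

*(ii) There is an admissible mask $B$ with values $\pm1$ on at most $(4k+\gamma)L+2$ concentric zones, for which $|\psi_B(0)|^2\ge cL^{-4}e^{-2\gamma L}$. It tolerates the error $cL^{-3}e^{-\gamma L}$.*

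Binary phase pupils are known to solve related linear programs (*7*). The reduction in (ii) is Markov's moment argument (*22*).

*Proof.* (i) The first claim follows from the Corollary. For the second, fix $|\mathbf r_0|=w$ and take $\delta M=\pm\varepsilon e^{-i\mathbf q\cdot\mathbf r_0}$. This changes the field at $\mathbf r_0$ by $\pm\varepsilon$, and the field at the origin by at most $\varepsilon$.

For one of the two signs, the new field at $\mathbf r_0$ has modulus at least $\varepsilon$. Admissibility then forces $\varepsilon\le s(|\psi_M(0)|+\varepsilon)$. Hence $\varepsilon\le s|\psi_M(0)|/(1-s)$.

(ii) Apply the construction of Section 3.2 with the stricter sidelobe level $s(1-w/L)$. This changes $\gamma L$ by $O(1)$. By Eq. (15),

$$\int|\psi|\,d^2r\le CL^2e^{\gamma L}\psi(0).$$

This integral bounds the Fourier transform of $\psi$. After rescaling, the field therefore comes from a real radial mask $|M|\le1$ with $\psi_M(0)\ge cL^{-2}e^{-\gamma L}$. In the variable $p=q^2/k^2$,

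$$\psi_M(r)=\int_0^1M(p)\,J_0(kr\sqrt p)\,dp .$$

Let $D=\lceil(4k+\gamma)L\rceil$. Consider the real functions $|B|\le1$ whose moments $\int p^jB\,dp$ agree with those of $M$ for $j<D$. By weak-* compactness, one of them maximizes the moment of order $D$.

Its moment vector lies on the boundary of the convex set of all such vectors in $\mathbb R^{D+1}$. A supporting hyperplane gives a nonzero polynomial $P$ of degree at most $D$ such that $B$ maximizes $\int PB\,dp$ over all $|B|\le1$. Hence $B=\operatorname{sgn}P$ almost everywhere, and $B$ has at most $D+1$ zones.

The zeroth moments agree, so $\psi_B(0)=\psi_M(0)$. After $D$ terms, the Taylor remainder of $J_0(X)$ is at most $(X/2)^{2D}/(D!)^2$. For $r\le L$ this gives

$$|\psi_B-\psi_M|\le2\Big(\frac{ekL}{2D}\Big)^{2D}\le2e^{-2D}\le2e^{-2\gamma L}.$$

For large $L$, this is less than half of the available sidelobe margin $(sw/L)\psi_M(0)$. A mask error $\varepsilon$ changes the field by at most $\varepsilon$ at every point. The other half of the margin therefore absorbs any $\varepsilon\le sw\,\psi_M(0)/(4L)$. ∎

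## 6. Conclusion: The price of a dark field of view

A hotspot can be made as small as one likes. Below the threshold radius, however, keeping its surroundings dark has the unavoidable cost $L^{-2}e^{-2\gamma L}$. The restriction on sample size described in (*4*) is thus a consequence of wave optics itself. More power or better fabrication enlarges the field of view only logarithmically, and binary masks already achieve the best exponent.

The scope of these results has three limits:

- The upper bound holds for vector fields, but the matching construction is scalar. We have not shown that a single high-aperture lens attains it for the total electric intensity.
- For $n>1$ the construction shapes the factors independently. If an experiment forces some factors to coincide, only the upper bound is asserted.
- The theorems concern point spread functions. They do not restrict estimation that exploits prior knowledge of the sample, such as sparsity.

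The first of these leaves a natural next question: does the longitudinal field of a single lens raise the exponent above $\gamma$?

## References

(1) Toraldo di Francia, G. *Nuovo Cimento Suppl.* **1952**, *9*, 426.

(2) Berry, M.V.; Popescu, S. *J. Phys. A* **2006**, *39*, 6965.

(3) Rogers, E.T.F.; et al. *Nature Materials* **2012**, *11*, 432.

(4) Agarwal, G.; Allen, R.E.; Bezděková, I.; et al. Light, the universe, and everything – 12 Herculean tasks for quantum cowboys and black diamond skiers. arXiv:1802.06110 **2018**.

(5) Shim, H.; Chung, H.; Miller, O.D. Maximal free-space concentration of electromagnetic waves. arXiv:1905.10500 **2019**.

(6) Sales, T.R.M.; Morris, G.M. Fundamental limits of optical superresolution. *Opt. Lett.* **1997**, *22*, 582.

(7) Liu, H.; Yan, Y.; Tan, Q.; Jin, G. *J. Opt. Soc. Am. A* **2002**, *19*, 2185.

(8) Miller, O.D.; Monticone, F. Fundamental limits in photonics and electromagnetics: a tutorial. arXiv:2605.24738 **2026**.

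(9) Ferreira, P.J.S.G.; Kempf, A. Superoscillations: faster than the Nyquist rate. *IEEE Trans. Signal Process.* **2006**, *54*, 3732.

(10) Wong, A.M.H.; Eleftheriades, G.V. *Sci. Rep.* **2013**, *3*, 1715.

(11) Rogers, K.S.; et al. Optimising superoscillatory spots for far-field super-resolution imaging. *Opt. Express* **2018**, *26*, 8095.

(12) Hou, G.; Xu, B.; Zhou, W.; et al. Energy efficiency of superoscillation. https://pure.qub.ac.uk/en/publications/energy-efficiency-of-superoscillation/

(13) van der Maas, G.J. *J. Appl. Phys.* **1954**, *25*, 121.

(14) Eremenko, A.; Yuditskii, P. Comb functions. arXiv:1109.1464 **2011**.

(15) Widom, H. Extremal polynomials associated with a system of curves in the complex plane. *Adv. Math.* **1969**, *3*, 127.

(16) Schiefermayr, K. A lower bound for the norm of the minimal residual polynomial. *Constr. Approx.* **2011**, *33*, 425.

(17) Totik, V. *Weighted Approximation with Varying Weight*; Springer, **1994**.

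(18) Chremmos, I.; Fikioris, G. Superoscillations with arbitrary polynomial shape. arXiv:1504.04822 **2015**.

(19) Slepian, D. Some asymptotic expansions for prolate spheroidal wave functions. *J. Math. and Phys.* **1965**, *44*, 99.

(20) *NIST Digital Library of Mathematical Functions*, Sections 19.4, 19.9 and 19.12.

(21) Classen, A.; von Zanthier, J.; Agarwal, G.S. Analysis of superresolution via 3D structured illumination intensity correlation microscopy. arXiv:1806.00643 **2018**.

(22) Krein, M.G.; Nudel'man, A.A. *The Markov Moment Problem and Extremal Problems*; American Mathematical Society, **1977**.
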